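# Sharp decay and modified scattering for the Zakharov system in one spatial dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of the Zakharov system on the line for small localized Schrödinger data and localized wave data of any size. We assume that the two sound waves generated by the data have neither a bound state nor a zero-energy resonance. The Schrödinger component decays like $t^{-1/2}$ and scatters after a logarithmic phase correction. The wave component scatters, and its outgoing profiles have explicit inverse-square tails. The proof uses the divergence form of the coupling to build an auxiliary system for shifted primitives of the wave unknowns.

## 1. Introduction

### 1.1 Objective and main result

We study the Cauchy problem
$$
\begin{aligned}
&iu_t+u_{xx}=nu,\qquad n_{tt}-n_{xx}=(|u|^2)_{xx},\qquad x\in\mathbb R,\\
&u(0)=u_0,\qquad n(0)=V_++V_-,\qquad n_t(0)=V_-'-V_+' .
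\end{aligned}\tag{1.1}
$$
Here $u_0,V_\pm$ are Schwartz functions and $V_\pm$ are real. All Schwartz data of finite energy have this form. We write $n=n_++n_-$, where
$$(\partial_t\pm\partial_x)n_\pm=\mp\tfrac12(|u|^2)_x,\qquad n_\pm(0)=V_\pm. \tag{1.2}$$
The solution is global [19, 7]. Our assumption on the wave data is the following.

**(H)** The operators $H_\pm=-\partial_y^2+V_\pm$ have no eigenvalue, and $H_\pm f=0$ has no nonzero bounded solution.

For example, (H) holds if $V_+$ and $V_-$ are nonnegative and not identically zero. Put $d(v)=\min(1,|v-1|,|v+1|)$.

**Theorem 1.1.** *Assume (H). There are $\varepsilon_0,C>0$, depending on $V_\pm$, such that if*
$$\|u_0\|_{H^4}+\|x^4u_0\|_{L^2}\le\varepsilon\le\varepsilon_0,$$
*then the following statements hold for $t\ge1$.*

*(i) $|u(t,x)|\le C\varepsilon\,t^{-1/2}\big(d(x/t)+t^{-1}\big)^{5/6}$.*

*(ii) There is a continuous function $W$ with $\|W\|_{L^2}=\|u_0\|_{L^2}$ and $|W|\le C\varepsilon d^{5/6}$ such that*
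$$u=t^{-1/2}\exp\Big(\frac{ix^2}{4t}-i\,\Gamma\Big(\frac xt\Big)\log t\Big)W\Big(\frac xt\Big)+u_{\rm rem},\qquad \Gamma(v)=\frac{|W(v)|^2}{v^2-1},$$
*where $\|u_{\rm rem}\|_{L^2}+t^{1/2}\|u_{\rm rem}\|_{L^\infty}\le C\varepsilon t^{-1/4}$.*

*(iii) There are $N_\pm\in L^2$ such that*
$$\Big\|n_\pm-N_\pm(x\mp t)\mp\frac{|W(x/t)|^2}{2(x\mp t)}\Big\|_{L^2}\le C\varepsilon^2t^{-13/12}.$$

*(iv) Let $c_+=\frac12\int_1^\infty\Gamma^2dv$ and $c_-=-\frac12\int_{-\infty}^1\Gamma^2dv$. Then*
$$\lim_{r\to\infty}\frac1r\int_r^{2r}\big|y^2N_+(\pm y)-c_\pm\big|^2dy=0 .$$
*The mirror statement holds for $N_-$.*

For $u_0\neq0$, part (ii) shows that the rate $t^{-1/2}$ is attained and that $u$ does not scatter linearly. The effective cubic interaction is focusing at subsonic velocities and defocusing at supersonic ones. Part (iv) shows that $\int|yN_\pm|\,dy=\infty$, although the data are Schwartz.

Smallness of $u_0$ and boundedness of the wave data do not by themselves imply decay. For $|c|<1$ there is a solitary wave with
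$$|u_0|^2=2(1-c^2)\operatorname{sech}^2x,\qquad V_\pm=-(1\pm c)\operatorname{sech}^2x,$$
and $u_0\to0$ as $c\to1$. We make no claim when (H) fails. In particular, the resonant case $V_\pm=0$ is not covered.

Small data scattering for the Zakharov system is known in dimension three, under radial symmetry [8] or for localized data [9], and in dimension four [2]. Candy and Nakanishi [3] record it as open in every function space in dimensions one and two. On the line, Martínez [13] proved decay without a rate, on compact intervals for small odd $u$ and in regions $|x|\gg t$. Long-time asymptotics for the one-directional, integrable Yajima–Oikawa model are studied in [20] by Riemann–Hilbert methods. To our knowledge, Theorem 1.1 is the first result on sharp decay or scattering for the Cauchy problem (1.1).

The closest scalar problem is the cubic Schrödinger equation. Its modified scattering is established in [14, 10, 12], and with a fixed generic potential in [6]. For the Klein–Gordon–Zakharov system in two dimensions, see [5, 4].

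### 1.2 Main difficulties and outline of the proof

There are two main difficulties. First, the wave does not decay. The function $u$ sees two large moving potentials, which it modifies. By (iv), the modified potentials leave the usual short-range class.

Second, there is a resonance away from the fronts $x=\pm t$. Near the ray $x=vt$, the main part of $u$ couples a sound wave of frequency $|v\mp1|$ to a backscattered Schrödinger wave. The coupling has size $\varepsilon t^{-1/2}$, so a direct energy estimate loses a factor $e^{C\varepsilon\sqrt t}$.

Like Duan and Ma [5], we exploit the divergence form of the coupling. When the source of a wave equation is a divergence, they replace the wave unknown by a primitive, shifted by a free wave, so that only derivatives of the new unknown enter the other equation. We work with the scaling derivative
$$(2+y\partial_y)n_\pm=y^{-1}\partial_y(y^2n_\pm),\qquad y=x\mp t,$$
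which is the quantity that appears in weighted estimates for $u$. We shift the primitive $y^2n_\pm$ by the free wave $y^2V_\pm$ and by terms coming from the local laws for mass and momentum. In the resulting system both couplings carry an $x$-derivative. This cancels the resonance at frequency zero.

The remaining resonance is crossed transversally, in a time of order $\sqrt t$. In plasma physics such crossings are known to produce only a finite gain [17]. We prove the estimate we need by combining normal forms [18] with a phase-space version of Alinhac's ghost weight [1], in the spirit of Kato smoothing [11]. Near the fronts we use (H) and the dyadic argument behind Young's integral [21].

Section 2 collects the tools. Section 3 constructs the auxiliary system, and Section 4 proves global bounds for it. Section 5 deduces Theorem 1.1.

## 2. Notation and technical tools

### 2.1 Basic notation

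Set $v=x/t$, $y_\pm=x\mp t$, $z_\pm=v\mp1$ and $\rho=|u|^2$. We use the operators
$$\dot f=(\partial_t+v\partial_x)f,\quad f_v=tf_x,\quad L_\pm=\partial_t\pm\partial_x,\quad \mathcal S=\partial_t+v\partial_x+\tfrac1{2t}-i\partial_x^2 .$$
Thus $\dot f$ is the time derivative at fixed $v$, and $L_\pm f=\dot f-z_\pm f_x$. The functions $V_\pm$ and $\tilde V_\pm=2V_\pm+yV_\pm'$ are evaluated at $y_\pm$.

The norm of $L^2(dx)$ is $\|\cdot\|$, and that of $L^2(dv)$ is $\|\cdot\|_v=t^{-1/2}\|\cdot\|$. A set in the subscript restricts the integration. Implicit constants depend only on $V_\pm$. For large $t$ we use the overlapping regions
$$\Omega_\pm=\{|y_\pm|\le20\sqrt t\},\qquad \mathcal O=\{t\,d(v)^2\ge1\}.$$
The reflection $x\mapsto-x$ exchanges the two signs, so we often treat only one.

On an interval of length $\ell$ we have the Gagliardo–Nirenberg inequalities
$$
\begin{aligned}
\|f\|_\infty&\lesssim \ell^{-1/2}\|f\|_2+\|f\|_2^{2/3}\|f'\|_\infty^{1/3},&
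\|f'\|_\infty&\lesssim\ell^{-1}\|f\|_\infty+\|f\|_\infty^{1/3}\|f''\|_2^{2/3},\\
\|f'\|_4^2&\lesssim\ell^{-3/2}\|f\|_\infty^2+\|f\|_\infty\|f''\|_2,&
\|f'\|_\infty&\lesssim\ell^{-3/2}\|f\|_2+\|f\|_2^{1/4}\|f''\|_2^{3/4}.
\end{aligned}\tag{2.1}
$$

Solutions with Schwartz data remain Schwartz. On each fixed interval $[0,T_1]$, and for small $\varepsilon$,
$$\|u\|_{H^4}+\|u_{tt}\|+\|x^4u\|\le C_{T_1}\varepsilon,\qquad \|n_\pm-V_\pm\|_{H^2}+\|x^2(n_\pm-V_\pm)\|\le C_{T_1}\varepsilon^2.\tag{2.2}$$
This is the standard local theory. As in [15], one uses $L^2$ estimates for $u,u_t,u_{tt}$, integrates (1.2), and then commutes with powers of $x$.

### 2.2 Linear estimates near a front

Let $H=-\partial_y^2+V$ satisfy (H).

**Lemma 2.1.** *There is $c_0>0$ with the following property. Let $\ell\ge1$, and let $-f''+(V+q)f=F$ on $[-\ell,\ell]$, where*
$$\|q\|_{\{\langle y\rangle\ge r\}}\le c_0r^{-3/2}\quad\text{for all }r\ge1.\tag{2.3}$$
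*Then, with all norms taken on $[-\ell,\ell]$,*
$$|f|+\langle y\rangle|f'|\lesssim(\langle y\rangle/\ell)^{11/12}\big(\ell^{-1/2}\|f\|+\ell^{3/2}\|F\|\big).$$

*Proof.* Let $f_1,f_2$ solve $Hf_j=0$ and tend to $1$ at $-\infty$ and $+\infty$ respectively. By (H) they are independent, and each grows linearly at the other end. The Green function $G$ built from them satisfies
$$|G(y,y')|+\langle y\rangle|\partial_yG(y,y')|\lesssim\min(\langle y\rangle,\langle y'\rangle).$$
Put $\|f\|_*=\sup\langle y\rangle^{-11/12}(|f|+\langle y\rangle|f'|)$. Summation over dyadic $\langle y'\rangle$ gives
$$\|G(qf)\|_*\lesssim c_0\|f\|_*,\qquad \|GF\|_*\lesssim\ell^{7/12}\|F\|.$$
The function $f_0=f-G(F-qf)$ is a combination of $f_1$ and $f_2$. Their linear growth gives $\|f_0\|_*\lesssim\ell^{-17/12}\|f_0\|$. Since $\|\cdot\|\lesssim\ell^{17/12}\|\cdot\|_*$, we obtain
$$\|f\|_*\lesssim\ell^{-17/12}\|f\|+\ell^{7/12}\|F\|+c_0\|f\|_* .$$
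For small $c_0$ the last term is absorbed. ∎

Define
$$\|\varphi\|_Y=\sum_{k\ge0}2^{-7k/12}\big\||\varphi'|+2^{-k}|\varphi|\big\|_{\{2^k\le\langle y\rangle<2^{k+1}\}}.$$

**Lemma 2.2.** *Let $q$ satisfy (2.3) on $[-\ell,\ell]$, where $\ell\ge20$, and let $0<r\le\ell/20$. Suppose that $\|f_j\|\le r^2$ and $\|(H+q)f_j\|\le1$ there, for $j=1,2$. Then*
$$\|\bar f_1f_2\|_Y\lesssim\min(r^{23/12},r^{5/2}).$$

*Proof.* Let $I$ be an interval of length $r$. If $r\ge1$, suppose also that $I\subset\{|y|\ge r\}$. Then $r\|V+q\|_{L^1(I)}\lesssim1$. Combine $\|f'\|_\infty\lesssim r^{-1}\|f\|_\infty+\|f''\|_1$ with the first inequality in (2.1). This gives
$$\|f_j\|_{L^\infty(I)}+r\|f_j'\|_{L^\infty(I)}\lesssim r^{-1/2}\|f_j\|_I+r^{3/2}\|(H+q)f_j\|_I .$$
On the union of these intervals, therefore, $|f_j|\lesssim r^{3/2}$ and $\|f_j'\|\lesssim r$. So the $k$-th term of the norm is $O(2^{-7k/12}r^{5/2})$ if $r\le1$ or $2^k>2r$.

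If $r\geq 1$ and $2^k\le2r$, Lemma 2.1 on $[-4r,4r]$ gives $|f_j|+\langle y\rangle|f_j'|\lesssim\langle y\rangle^{5/6}r^{2/3}$. The $k$-th term is then $O(2^{7k/12}r^{4/3})$. Summing over $k$ proves the lemma. ∎

Since $H$ has no eigenvalue and $\langle y\rangle^{-1}(H+i)^{-1}$ is compact, the uniform RAGE theorem [16, Theorem XI.115] applies. For each $\eta>0$ there is $S>0$ such that
$$\int_0^S\|\langle y\rangle^{-1}e^{-isH}f\|^2ds\le\eta S\|f\|_{H^2}^2\quad\text{for all }f\in H^2.\tag{2.4}$$

### 2.3 Calculus near the resonant set

Write $y=y_+$, $z=z_+$, $L=L_+$ and $D=-i\partial_x$. Let
$$Z=z+D=e^{-iy^2/2t}De^{iy^2/2t}.$$
With $\bar{\mathcal S}$ the complex conjugate operator, direct computation gives
$$\mathcal S=L+Z\partial_x+\tfrac1{2t}=L_-+(Z+2)\partial_x+\tfrac1{2t},\qquad \bar{\mathcal S}=L+(2z-Z)\partial_x+\tfrac1{2t},\tag{2.5}$$
$$[L,F(Z)]=-\tfrac1{2t}\big(zF'(Z)+F'(Z)z\big),\qquad[\partial_x,F(Z)]=\tfrac1tF'(Z).\tag{2.6}$$

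Fix $T$ and $v_0$, and let $t\in[T,2T]$. Set
$$d=d(v_0),\quad z_0=v_0-1,\quad\zeta=|z_0|,\quad\lambda=Td^2,\quad\kappa=\frac\zeta{Td},\quad\kappa_1=\kappa\lambda^{1/2}=\frac{\zeta}{\sqrt T}.\tag{2.7}$$
Assume $\lambda\ge1$. Note that $\zeta\ge d$, so $\kappa\ge1/T$.

A *symbol* is a function $s(z,Z)$ whose derivatives of order $j$ are $O(d^{-j})$. It is *localized* if it is supported in $|z-z_0|,|Z|\le d/2$. Let $\mathrm{Op}(s)$ be the Weyl quantization of $s(y/t,y/t+\xi)$. After conjugation by $e^{iy^2/2t}$ and rescaling, this is the semiclassical calculus with parameter $1/(td^2)$. We use the following facts [22, Chapter 4], where $O(\cdot)$ refers to the operator norm on $L^2$.

- **(P1)** $\mathrm{Op}(s)=O(1)$ and $\mathrm{Op}(s)\mathrm{Op}(s')=\mathrm{Op}(ss')+O(\lambda^{-1})$.
- **(P2)** If $s=0$ for $|Z|>d$, the kernel of $\mathrm{Op}(s)$ is bounded by $Cd\langle d(x-x')\rangle^{-3}$. Hence its $L^1\to L^2$ and $L^2\to L^\infty$ norms are $\lesssim d^{1/2}$. For a function $\gamma$, we have $[\mathrm{Op}(s),\gamma]=O(d^{-1}\|\gamma_x\|_\infty)$.
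- **(P3)** Let $s$ be localized. Multiplying $\mathrm{Op}(s)$ on either side by $z$, $Z$ or $D=Z-z$ multiplies the symbol accordingly, up to a term $d\lambda^{-1}\mathrm{Op}(s')$ with $\operatorname{supp}s'\subset\operatorname{supp}s$. Moreover $[L,\mathrm{Op}(s)]$ and $[\mathcal S,\mathrm{Op}(s)]$ are $O(\kappa)$.

For the last assertion, the exact symbols of the commutators are $-t^{-1}z(s_z+s_Z)$ and $t^{-1}(Z-z)(2s_z+s_Z)$.

## 3. Reformulation of the system

### 3.1 Construction of the auxiliary system

Write
$$u=e^{ix^2/4t}\psi,\qquad\psi=t^{-1/2}w,\qquad R=|w|^2,\qquad J=\operatorname{Im}(\bar ww_v).$$
Then $i\dot w+t^{-2}w_{vv}=nw$.

Let $\chi=\chi_0(y_+/\sqrt t)\chi_0(y_-/\sqrt t)$. Here $\chi_0$ is a smooth even cutoff that vanishes on $[-1,1]$ and equals $1$ outside $(-2,2)$. Define
$$g=\frac{\chi R}{v^2-1},\qquad Q=n-\frac gt,\qquad A=-w_{vv}+t^2Qw,\qquad a=t^{-1/2}A,\qquad p=\bar\psi a .$$
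Thus
$$i\dot w=t^{-2}A+t^{-1}gw,\qquad-\psi_{xx}+Q\psi=t^{-2}a.\tag{3.1}$$

On each of the half-lines $z_\pm>0$ and $z_\pm<0$, let $h_\pm$ be the solution of $\partial_vh_\pm=Rg_v/z_\pm$ that vanishes at infinity. The shifted primitives are
$$B_\pm=y_\pm^2(n_\pm-V_\pm)\mp\big(\tfrac12y_\pm R-J+h_\pm\big).\tag{3.2}$$
The function $B_\pm$ may jump across $y_\pm=0$. This line is tangent to $L_\pm$, so $L_\pm B_\pm$ has no singular part.

**Lemma 3.1.** *The unknowns $(a,B_\pm)$ satisfy*
$$\mathcal Sa=-ina+\Phi\psi+e_0,\qquad L_\pm B_\pm=\mp\partial_x\operatorname{Re}p+e_\pm,\tag{3.3}$$
*where*
$$e_0=it^{-3/2}(g_{vv}w+2g_vw_v),\qquad e_\pm=\pm\big(2\operatorname{Re}(\bar\psi_xa)-\dot h_\pm\big),$$
$$\Phi=\Phi_++\Phi_--g-t\dot g,\qquad\Phi_\pm=t(2+y_\pm\partial_x)n_\pm .$$
*For $y_\pm\ne0$,*
$$\Phi_\pm=\frac{\partial_xB_\pm}{z_\pm}+t\tilde V_\pm\pm\Big(\frac R{2z_\pm}+\frac{R_v}2+\frac{\operatorname{Im}p}{z_\pm}+\frac{Rg_v}{tz_\pm^2}\Big).\tag{3.4}$$

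*Proof.* From (3.1) and the definition of $A$,
$$J_x=-\operatorname{Im}p,\qquad\dot R=\tfrac2t\operatorname{Im}p,\qquad\dot J=-\partial_x\operatorname{Re}p+2\operatorname{Re}(\bar\psi_xa)-t^{-1}Rg_v.\tag{3.5}$$
By (1.2), $L_\pm(y_\pm^2n_\pm)=\mp\frac12z_\pm^2R_v$. Also $L_\pm(y_\pm R)=2z_\pm\operatorname{Im}p-z_\pm^2R_v$. Hence
$$L_\pm\big(y_\pm^2n_\pm\mp\tfrac12y_\pm R\big)=\mp z_\pm\operatorname{Im}p.\tag{3.6}$$
Since $L_\pm J=\dot J+z_\pm\operatorname{Im}p$ and $L_\pm h_\pm=\dot h_\pm-t^{-1}Rg_v$, the equation for $B_\pm$ follows.

Apply $-\partial_v^2+t^2Q$ to the first equation in (3.1). This gives the equation for $a$, with $\Phi=(t^2Q)^{\cdot}$. By (1.2), $t\dot n=\sum y_\pm\partial_xn_\pm$, which gives the stated form of $\Phi$. Finally $\Phi_\pm=z_\pm^{-1}\partial_x(y_\pm^2n_\pm)$, and (3.2) gives (3.4). ∎

### 3.2 Main result on the auxiliary system

Let $\sigma(t,z)=(z^2+1/t)^{-1/4}$. Let $\chi_1\ge0$ be smooth, equal to $1$ on $[-1,1]$, and supported in $(-\frac32,\frac32)$. Put
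$$\omega_+=\sigma(t,z_+)\exp\Big(-\int_{-\infty}^{z_-}\sigma(t,s)\chi_1(s)\,ds\Big),\qquad\omega_-(t,x)=\omega_+(t,-x),$$
$$E=\|a\|^2+\sum_\pm\int\omega_\pm B_\pm^2\,dx,\qquad\mathcal G=\sum_\pm\int_{|z_\mp|\le1}\sigma(t,z_\mp)B_\pm^2\,dx .$$
Then $\omega_\pm\sim\sigma(t,z_\pm)$. We have $L_+\sigma(t,z_+)\le\sigma/2t$ and $\partial_t\sigma\ge0$. Also $L_+z_-\ge1/2t$ on the support of $\chi_1(z_-)$. Therefore, for some $c>0$,
$$\sum_\pm\int(L_\pm\omega_\pm)B_\pm^2\,dx\le\frac E{2t}-\frac ct\,\mathcal G.\tag{3.7}$$

**Theorem 3.2.** *Under the assumptions of Theorem 1.1 there are $T_0$ and $C_1$ such that, with $\delta=C_1\varepsilon$ and for all $t\ge T_0$,*
$$E\le\delta^2t^{2/3},\qquad|w|\lesssim\delta(d+t^{-1})^{5/6},\qquad|w_v|\lesssim\delta t^{1/4}.$$

### 3.3 Structure of the couplings

Where $\chi=1$, the first two terms in the bracket of (3.4) add up to $g$ when summed over both signs. So there
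$$\Phi=\sum_\pm\frac{\partial_xB_\pm}{z_\pm}+\Phi_0,\qquad\Phi_0=\sum_\pm\Big(t\tilde V_\pm\pm\frac{\operatorname{Im}p}{z_\pm}\pm\frac{Rg_v}{tz_\pm^2}\Big)-t\dot g.\tag{3.8}$$
The principal couplings are thus $z_\pm^{-1}\psi\,\partial_xB_\pm$ and $\partial_x\operatorname{Re}(\bar\psi a)$. By (2.5), the operators $\mathcal S$ and $L_+$ differ essentially by $Z\partial_x$. Both couplings contain the factor $\partial_x$, so a normal form only has to divide by $Z$.

## 4. Proof of Theorem 3.2

### 4.1 Bootstrap assumptions and direct bounds

We choose large constants $K$, $T_0$, $C_1$ in this order, and then a small $\varepsilon_0$. Implicit constants do not depend on $T_0$ or $C_1$. Dependence on $K$ is displayed until $K$ is fixed in Section 4.3. We write $o(1)$ for a quantity that becomes arbitrarily small when $T_0$ is large and $\varepsilon_0$ is then small.

Assume on $[T_0,T_*]$ that
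$$E\le\delta^2t^{2/3},\tag{4.1}$$
$$|w|\le K\delta d^{5/6}\ \text{ in }\mathcal O,\qquad\|w_{vv}\|_{v,\mathcal O}\le K\delta t^{1/3},\tag{4.2}$$
$$\|Q-V_\pm\|_{\Omega_\pm\cap\{\langle y_\pm\rangle\ge r\}}\le c_0r^{-3/2}\quad\text{for all }r\ge1.\tag{4.3}$$
By (2.2), these hold at $T_0$ with the right sides divided by $100$. We shall improve all three.

**Bounds near the fronts.** By (3.1), $|w|$ changes at rate at most $t^{-2}|A|$ at fixed $v$. So
$$\big\||w(t')|-|w(t)|\big\|_v\lesssim\delta t^{-2/3}\qquad(t'\ge t).\tag{4.4}$$
Let $M(t)=\|\psi\|_{\Omega_+}$. Lemma 2.1, applied to (3.1) with $\ell=20\sqrt t$, gives
$$|\psi|+\langle y\rangle|\psi_x|\lesssim(\langle y\rangle/\ell)^{11/12}\ell^{-1/2}\big(M(t)+\delta t^{-2/3}\big).$$
For $1\le k\le T_0$, take the $L^2$ norm over $|y|\le\ell/\sqrt k$ and use (4.4). This yields
$$M(kt)\le Ck^{-17/24}M(t)+C\delta t^{-2/3}.$$
Fix $k$ with $Ck^{-1/24}\le\frac12$. On $[T_0,kT_0]$ we have $M\le\varepsilon\le\delta t^{-2/3}$ if $C_1$ is large. Induction gives $M\lesssim\delta t^{-2/3}$. Hence, in $\Omega_\pm$,
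$$|\psi|+\langle y\rangle|\psi_x|\lesssim\delta t^{-4/3}\langle y\rangle^{5/6}.\tag{4.5}$$
Together with (3.1) and (4.3), this gives in $\Omega_\pm$
$$
\begin{gathered}
|\psi|\lesssim\delta t^{-11/12},\qquad\|\psi_x\|+\|\langle y\rangle\psi_{xx}\|\lesssim\delta t^{-7/6},\qquad\|p\|\lesssim\delta^2t^{-7/12},\\
|J|\lesssim\delta^2(\langle y\rangle/t)^{2/3},\qquad\|J\|\lesssim\delta^2t^{-1/12},\qquad\|\rho_x\|+\|y\rho_{xx}\|\lesssim\delta^2t^{-25/12}.
\end{gathered}\tag{4.6}
$$

**Bounds in $\mathcal O$.** Cover $\mathcal O$ by $v$-intervals contained in it, each of length comparable to the value of $d$ on it. Then (2.1) and (4.2) give
$$|w_v|\lesssim K\delta d^{1/3}t^{1/4},\qquad\langle v\rangle^2|g|\lesssim(K\delta)^2d^{2/3},\qquad\langle v\rangle^2|g_v|\lesssim(K\delta)^2d^{1/6}t^{1/4}.\tag{4.7}$$
Next,
$$\partial_vh_+=\tfrac12z_-(g^2)_v+(1-\chi)Rg_v/z_+.\tag{4.8}$$
The $L^1(dv)$ norm of $Rg_v/z_+$ on $\Omega_+\cup\Omega_-$ is $O((K\delta)^4t^{-2/3})$. Integrating the first term of (4.8) by parts gives $|h_\pm|\lesssim(K\delta)^4\le\delta^3$.

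### 4.2 Bounds on the wave component near the fronts

Regard $n_+$ as a function of $(t,y)$. By (1.2) and (4.6), for $T_0\le T\le t$,
$$\|n_+(t)-n_+(T)\|+\|y\partial_y(n_+(t)-n_+(T))\|\lesssim\delta^2T^{-13/12}\quad\text{on }|y|\le20\sqrt T.\tag{4.9}$$
Let $q=n_+(t)-V_+$. By (2.2) and (4.9), $\|\langle y\rangle^2q\|\le\delta$ on $|y|\le20\sqrt{T_0}$.

Now let $10\sqrt{T_0}\le r\le10\sqrt t$ and $\tau=r^2/100$. At time $\tau$ we have $\|B_+\|_{\Omega_+}\lesssim\delta\tau^{1/3-1/8}\sim\delta r^{5/12}$. On $\pm[r/2,2r]$, the functions $yR$, $J$ and $h_+-h_+(\tau,1\pm0)$ are $O(\delta r^{-2/3})$ at that time. So (3.2) and (4.9) give
$$\|y^2q-h_+(\tau,1\pm0)\|_{\pm[r/2,2r]}\lesssim\delta r^{5/12}.\tag{4.10}$$
We deduce that, for all $r\ge1$ and all $\varphi$ supported in $|y|\le10\sqrt t$,
$$\|q\|_{\Omega_+\cap\{\langle y\rangle\ge r\}}\lesssim\delta r^{-3/2},\qquad\Big|\int\varphi\,(2+y\partial_y)q\,dy\Big|\lesssim\delta\|\varphi\|_Y.\tag{4.11}$$
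For the second bound, decompose $\varphi$ dyadically and integrate by parts. The constants in (4.10) do not contribute, because $(2+y\partial_y)y^{-2}=0$.

Solving (3.2) for $n_-$ gives $\|n_-\|_{\Omega_+}\lesssim t^{-3/2}$. With (4.7), we get
$$\|n-n_+\|_{\Omega_+}+\|Q-n_+\|_{\Omega_+}\lesssim t^{-13/12}.\tag{4.12}$$
By (4.11) and (4.12), (4.3) holds with $o(1)$ in place of $c_0$.

### 4.3 Sharp decay bounds

**Improvement of (4.2).** Let $(t,v)\in\mathcal O$ and $t\le t'\le2t$. Interpolating (4.4) with (4.7) by means of (2.1), we get
$$\big||w(t',v)|-|w(t,v)|\big|\lesssim K^{1/3}\delta d^{5/6}(td^2)^{-13/36}.\tag{4.13}$$
At time $\max(T_0,d^{-2})$ we have $|w|\lesssim\delta d^{5/6}$, by (2.2) or (4.5). Summing (4.13) over dyadic times gives $|w|\le CK^{1/3}\delta d^{5/6}$. Fix $K\ge4$ with $CK^{1/3}\le K/2$. From now on $K$ is absorbed into the implicit constants.

By (3.2), in $\mathcal O$ we have
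$$Q=\sum_\pm\Big(V_\pm+\frac{B_\pm\mp J\pm h_\pm}{y_\pm^2}\Big)+\frac{(1-\chi)R}{t(v^2-1)}.\tag{4.14}$$
Here $\||z_\pm|^{-1/4}B_\pm\|_{\mathcal O}\lesssim\delta t^{1/3}$ and $|J|+|h_\pm|\lesssim\delta^2(td^2)^{1/4}$. The contributions to $\|t^2Qw\|_{v,\mathcal O}$ are:

- $O(\delta t^{-1})$ from $V_\pm$;
- $O(\delta^2t^{7/24})$ from $B_\pm$;
- $O(\delta^3t^{1/3})$ from $J$ and $h_\pm$;
- $O(\delta^3)$ from the last term.

Thus $\|w_{vv}\|_{v,\mathcal O}\le2\delta t^{1/3}$, and (4.2) is improved.

**Decay at large velocities.** We claim that in $\mathcal O$,
$$|w|+d\,(td^2)^{-1/4}|w_v|\lesssim\delta d^{5/6}\langle v\rangle^{-3/4}.\tag{4.15}$$
Only large $|v|$ needs an argument. For $r\ge2$, let $M_r=\|(|v|-r)_+^2w\|_v$. We use $\dot R=-2t^{-2}J_v$ and the half-line inequality $\|sf'\|_2^2\lesssim\|s^2f\|_2\|f''\|_2$. They give $(M_r^2)'\lesssim t^{-2}M_r^{3/2}(\delta t^{1/3})^{1/2}$. Hence
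$$M_r(t)\lesssim M_r(t_1)+\delta t_1^{-5/3}\qquad(t\ge t_1\ge T_0).\tag{4.16}$$
In particular $\|v^2w\|_v\lesssim\delta$. We also have $\|\psi\|_\infty\lesssim\delta t^{-1/2}$ and $\|\psi_{xx}\|\lesssim\delta t^{-7/6}$. By interpolation and the equations,
$$\|\rho_x\|\lesssim\delta^2t^{-13/12},\quad\|\rho_{xx}\|\lesssim\delta^2t^{-5/3},\quad\|n_\pm\|_{H^1}+\|n_t\|\lesssim1,\quad\|u\|_{H^2}+\|u_t\|\lesssim\delta .$$

Let $X_1=1+\delta^{-1}\sup\|u_{tt}\|$ and $X_2=1+\sup\sum_\pm\|\partial_x^2n_\pm\|$, with suprema over $[T_0,t]$. The equation gives $\|u_t\|_{H^2}\lesssim\delta X_1$ and $\|u\|_{H^4}\lesssim\delta(X_1+X_2)$. Therefore
$$\|\partial_x^3\rho\|\le\|\rho_{xx}\|^{1/2}\|\partial_x^4\rho\|^{1/2}\lesssim\delta^2t^{-13/12}(X_1+X_2)^{1/2},$$
and (1.2) implies $X_2\lesssim X_1^{1/2}$. Moreover,
$$\tfrac d{dt}\|u_{tt}\|\le2\|n_t\|\|u_t\|_\infty+\|n_{tt}\|\|u\|_\infty\lesssim\delta\big(X_1^{1/4}+t^{-1/2}X_1^{1/2}\big).$$
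So $X_1\lesssim t^{4/3}$ and $\|u\|_{H^4}\lesssim\delta t^{4/3}$. Next,
$$\tfrac d{dt}\|\langle x\rangle^4u\|\lesssim\|\langle x\rangle^3u_x\|\lesssim\|\langle x\rangle^4u\|^{3/4}\|u\|_{H^4}^{1/4},$$
which gives $\|v^4w\|_v\lesssim\delta t^{4/3}$.

Use this bound for $t\le r^{3/5}$. For later times use (4.16) with $t_1=\max(T_0,r^{3/5})$, and (2.2) if $t_1=T_0$. We obtain $M_r\lesssim\delta/r$, so $\|w\|_{v,\{|v|\ge2r\}}\lesssim\delta r^{-3}$. By (2.1), for large $|v|$,
$$|w_v|\lesssim\delta|v|^{-3/4}t^{1/4},\qquad|w|\lesssim\delta|v|^{-9/4}t^{1/12}.$$
The second bound suffices for $t\le|v|^{18}$. For later times, sum (4.13) from $\max(T_0,|v|^{18})$, using (2.2) when this time is $T_0$. This proves (4.15).

### 4.4 Bounds on the source terms

We claim that
$$\|e_0\|\lesssim\delta^3t^{-2/3},\qquad\|\Phi_0\psi\|_{\{\chi=1\}}\lesssim\delta t^{-2/3},\qquad\|e_\pm\|\lesssim\delta^2t^{-5/6}.\tag{4.17}$$
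The function $e_0$ is supported in $\mathcal O$, where
$$|g_{vv}w|+|g_vw_v|\lesssim\langle v\rangle^{-2}d^{-1}|w|\big(|ww_{vv}|+|w_v|^2+d^{-2}|w|^2\big).$$
By (2.1), the $L^2(dv)$ norm of the right side on a covering interval is $O(\delta^3\langle v\rangle^{-2}d^{2/3}t^{1/3})$. Summing over the intervals gives the first bound.

In $\mathcal O$, let $F=d^{-1}\big(t^{-2}|wA|+t^{-1}R\,\mathbf 1_{td^2\le4}\big)$. Then
$$\langle v\rangle^2|\dot g|+|\dot R/z_\pm|\lesssim F,\qquad\|F\|_v\lesssim\delta^2t^{-19/12},\qquad\|Fw\|_v\lesssim\delta^3t^{-5/3}.\tag{4.18}$$
The second bound in (4.17) follows from (3.8), (4.7), (4.18) and $R\lesssim\delta^2|z_\pm|$.

For $v>1$, integration by parts gives
$$\dot h_+=\frac{R\dot g}{z_+}-\int_v^\infty\Big(\frac{\dot R}{z_+}g_v-\Big(\frac R{z_+}\Big)_v\dot g\Big)dv' .$$
There is a similar formula for $v<1$. The integrand is $O(\delta^2t^{1/4}\langle v'\rangle^{-2}F)$. Hence $\|\dot h_+\|\lesssim\delta^4t^{1/2+1/4-19/12}=\delta^4t^{-5/6}$. Finally, $|w_v|\lesssim\delta t^{1/4}$ everywhere, so $\|\psi_xa\|\lesssim\delta^2t^{-11/12}$. This proves (4.17).

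Since $\omega_\pm\lesssim t^{1/4}$, it follows from (3.3), (3.7) and (4.17) that
$$E'+\frac ct\mathcal G\le\frac E{2t}+C\delta^3t^{-1/3}+2\int\Phi\operatorname{Re}p\,dx-2\sum_\pm\pm\int\omega_\pm B_\pm\,\partial_x\operatorname{Re}p\,dx.\tag{4.19}$$
It remains to estimate the integrals in (4.19). We integrate them over $[T,T']$, where $T_0\le T\le T'\le\min(2T,T_*)$.

### 4.5 The coupling terms away from the fronts

Use the notation (2.7), and assume $\lambda\ge16$. Then $\chi=1$ on $I=\{|v-v_0|\le d/2\}$. Put
$$\zeta_\pm=|v_0\mp1|,\qquad s_+=\zeta_+^{1/4}\min(1,\zeta_-)^{1/4},\qquad s_-=\zeta_-^{1/4},$$
$$U_0^2=\|a\|_I^2+\sum_\pm s_\pm^{-2}\|B_\pm\|_I^2,\qquad U^2=U_0^2+T^2\Big(\|e_0+\Phi_0\psi\|_I^2+\sum_\pm s_\pm^{-2}\|e_\pm\|_I^2\Big).$$
Call a real function $m(t,v)$ *admissible* if it is supported in $I$ and
$$|m|+d|m_v|+d^2|m_{vv}|+T|\dot m|\lesssim1 .$$

**Proposition 4.1.** *Let $m_0=\zeta^{-1}+\zeta^{-1/2}$. Suppose that $m/m_0$ is admissible and supported in $|v-v_0|\le d/10$. Then*
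$$\Big|\int_T^{T'}\!\!\!\int mB_+\,\partial_x\operatorname{Re}p\Big|+\Big|\int_T^{T'}\!\!\!\int m\,\partial_xB_+\operatorname{Re}p\Big|\lesssim\frac{\delta d}\zeta\,\mathcal B,$$
*where $\mathcal B=U_0(T)^2+U_0(T')^2+\kappa\int_T^{T'}U^2dt$.*

*Proof.* **Step 0: localization.** Let $\mu=\delta d^{5/6}\langle v_0\rangle^{-3/4}$. Checking separately $v_0$ near $1$, $v_0$ near $-1$, and $d\sim1$, we find
$$\mu s_\pm/\zeta_\pm+\mu/s_\pm\lesssim\delta,\qquad m_0\mu s_+\lesssim\delta d/\zeta.\tag{4.20}$$

Let $\mathcal P$ be the class of functions $\gamma=m_1w/\mu$ with $m_1$ admissible. If $\gamma,\gamma'\in\mathcal P$, then $\bar\gamma\gamma'$ is real. By (4.15),
$$|\gamma|\lesssim1,\qquad|\gamma_x|\lesssim\lambda^{1/4}/(Td).\tag{4.21}$$
Each of $\dot\gamma$, $\gamma_{xx}$ and $n\mathbf 1_I$ is the sum of a term that is $O(\kappa)$ in $L^\infty$ and a term that is $O(\kappa d^{-1/2})$ in $L^2$. This follows from (3.1), (4.2) and (4.14). The $L^2$ terms come from $A$, $w_{vv}$ and $B_\pm$, and for them we use
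$$d^{1/2}\delta T^{-7/6}/\mu=T^{-1}\lambda^{-1/6}\langle v_0\rangle^{3/4}\lesssim\kappa,\qquad d^{1/2}\|y_\pm^{-2}B_\pm\|_I\lesssim T^{-5/3}d^{-5/4}\le T^{-1}.$$

Let $\mathcal E$ denote any function $r_1+\zeta^{-1}\partial_xr_2+r_3$, where the $r_j$ are supported in $I$ and
$$\|r_1\|+\|r_2\|+d^{1/2}\|r_3\|_{L^1}\lesssim U .$$
This class is stable under multiplication by $\gamma$ or $\bar\gamma$. By (P2) and (P3), $\|\mathrm{Op}(s)\mathcal E\|\lesssim U$ for localized $s$.

Take admissible cutoffs $\theta(v),\tilde\theta(v)$ with values in $[0,1]$, such that $\theta=1$ for $|v-v_0|\le d/3$ and $\tilde\theta\theta=\theta$. Set
$$a_0=\theta a,\qquad b_\pm=\theta B_\pm/s_\pm,\qquad\alpha_\pm=T^{1/2}s_\pm\tilde\theta\psi/z_\pm,\qquad\beta=T^{1/2}\tilde\theta\psi/s_+ .$$
By (4.20), $\alpha_\pm/\delta$ and $\beta/\delta$ belong to $\mathcal P$. Since $|\theta_x|\lesssim\kappa/\zeta$, equations (3.3) and (3.8) give
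$$
\begin{aligned}
\mathcal Sa_0&=T^{-1/2}\partial_x(\alpha_+b_++\alpha_-b_-)+\kappa\mathcal E,\\
Lb_+&=-T^{-1/2}\partial_x\operatorname{Re}(\bar\beta a_0)+\kappa\mathcal E .
\end{aligned}\tag{4.22}
$$
We also need the cruder relations
$$Lb_+=\kappa_1\mathcal E,\qquad\mathcal S(\bar\gamma a_0)=\kappa_1\mathcal E,\qquad L_-(\gamma b_-)=\kappa T^{1/2}\mathcal E\qquad(\gamma\in\mathcal P).\tag{4.23}$$
The second follows from
$$\mathcal S(\bar\gamma a_0)=\bar\gamma\,\mathcal Sa_0+\dot{\bar\gamma}a_0-2i\partial_x(\bar\gamma_xa_0)+i\bar\gamma_{xx}a_0 .$$
The third follows from (3.3), (4.20) and $|z_-|(|\gamma_x|+|\theta_x|)\lesssim\kappa\lambda^{1/4}/d\le\kappa T^{1/2}$.

Let $\gamma_0=T^{1/2}m\psi/(m_0\mu)\in\mathcal P$ and $a_1=\bar\gamma_0a_0$. Each spatial integral in the proposition equals
$$\pm m_0\mu s_+\big(T^{-1/2}\operatorname{Re}\langle\partial_xa_1,b_+\rangle+O(\kappa U^2)\big).$$
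By (4.20), it suffices to prove
$$\Big|\int_T^{T'}T^{-1/2}\operatorname{Re}\langle\partial_xa_1,b_+\rangle\,dt\Big|\lesssim\mathcal B.\tag{4.24}$$

**Step 1: the nonresonant part.** Let $\varphi(Z)$ be a real symbol that equals $1$ for $|Z|\le d/10$ and vanishes for $|Z|\ge d/5$. Let $k(Z)=(1-\varphi(Z))/Z$. Then $|k|\lesssim d^{-1}$, $|k'|\lesssim d^{-2}$ and $\|k\|_{L^2}\lesssim d^{-1/2}$. Writing $\partial_x=i(Z-z)$, we get $\|k(Z)\mathcal E\|\lesssim U/d$. By (2.5), (2.6) and (4.23),
$$\tfrac d{dt}\langle k(Z)a_1,b_+\rangle=-\langle(1-\varphi(Z))\partial_xa_1,b_+\rangle+O(\kappa T^{1/2}U^2).$$
Also $T^{-1/2}|\langle k(Z)a_1,b_+\rangle|\lesssim U_0^2$. So the part of (4.24) containing $1-\varphi(Z)$ is $O(\mathcal B)$.

**Step 2: reduction to two modes.** Let $\pi$ be a real symbol that equals $1$ for $|z-z_0|,|Z|\le d/5$ and is supported in $|z-z_0|,|Z|\le d/4$. Let $\tilde\pi$ be real, localized, and equal to $1$ on the latter square. Define
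$$\Pi=\mathrm{Op}(\pi),\qquad\Xi=\mathrm{Op}\big(\tilde\pi\,(Z-z)/\zeta\big),$$
$$f=\Pi a_0-T^{-1/2}\mathrm{Op}\Big(\frac\pi{Z+2}\Big)(\alpha_-b_-),\qquad b=\Pi b_+-\tfrac12T^{-1/2}\mathrm{Op}\Big(\frac\pi{2z-Z}\Big)(\beta\bar a_0).$$
On the support of $\pi$ we have $Z+2\ge1$ and $|2z-Z|\ge\zeta$. So both corrections are $O(\lambda^{-1/2}U_0)$ in $L^2$.

By (2.5), (4.23) and (P3), the corrections cancel the terms with $b_-$ and $\bar a_0$ in (4.22), up to $O(\kappa U)$. Furthermore,
$$\Pi\partial_x=i\zeta\,\Xi\Pi+O(\zeta/\lambda),\qquad[\Pi,\gamma]=O(\lambda^{-3/4}).$$
Therefore, with errors measured in $L^2$,
$$\mathcal Sf=i\kappa_1\Xi\alpha_+b+O(\kappa U),\qquad Lb=-\tfrac i2\kappa_1\Xi\bar\beta f+O(\kappa U).\tag{4.25}$$
By (P1)–(P3) we also have
$$\partial_xf=i\zeta\,\Xi f+O(\zeta U/\lambda),\qquad\|b\|_\infty\lesssim d^{1/2}U.\tag{4.26}$$

Let $\theta_1(v)$ be a cutoff that equals $1$ for $|v-v_0|\le d/10$ and is supported in $|v-v_0|\le d/5$. Then
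$$\varphi(Z)\partial_x\theta_1=i\zeta\,\Pi\varphi(Z)\Xi\Pi\theta_1+O(\zeta/\lambda).$$
Hence the remaining part of (4.24) has integrand
$$\kappa_1\operatorname{Re}\langle i\varphi(Z)\Xi f,\gamma_0b\rangle+O(\kappa U^2).\tag{4.27}$$

**Step 3: a normal form at the resonance.** Put
$$X=T^{1/2}Z,\qquad\mathcal R=(X+i)^{-1},\qquad\mathcal N^2=\|\mathcal Rf\|^2+\|\mathcal Rb\|^2+\lambda^{-1/2}U^2 .$$
Thus $U\le\lambda^{1/4}\mathcal N$ and $\kappa U^2\le\kappa_1\mathcal N^2$.

Let $P$ be a product of boundedly many factors. Each factor is $\Xi$, $\varphi(Z)$, $\arctan X$, $\mathcal R$, $\mathcal R^*$, an element of $\mathcal P$, or the conjugate of one. Let $f_1,f_2\in\{f,b\}$. We claim:

- (a) $\|\mathcal RPf_1\|\lesssim\mathcal N$.
- (b) Permuting the factors of $P$ changes $\langle Pf_1,f_2\rangle$ by $O(\mathcal N^2)$.

By (4.21) and (P3), $[X,\gamma]$ and $[X,\Xi]$ are $O(\lambda^{-1/4})$. The resolvent identity then gives (a). It also gives (b) for commutators with $\mathcal R$ or $\mathcal R^*$. The commutators among $\Xi$, $\varphi(Z)$ and $\gamma$ are $O(\lambda^{-3/4})$, which suffices. Finally,
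$$\arctan X=\frac12\int_1^\infty\big((X+is)^{-1}+(X-is)^{-1}\big)ds .$$
So a commutator with $\arctan X$ contributes at most
$$C\lambda^{-1/4}\int_1^\infty\min(\mathcal N,U/s)^2ds\lesssim\lambda^{-1/4}\mathcal NU\le\mathcal N^2 .$$
This proves (b).

Let $F$ be $\varphi(Z)$ or $\arctan X$, and let $\gamma\in\mathcal P$. We now show that
$$\Big|\int_T^{T'}\kappa_1\operatorname{Re}\langle iF\Xi f,\gamma b\rangle\,dt\Big|\lesssim\mathcal B+\int_T^{T'}\kappa_1\mathcal N^2dt.\tag{4.28}$$
Let $M=FX(1+X^2)^{-1}=\frac12F(\mathcal R+\mathcal R^*)$. As a function of $X$, it satisfies $|M|\lesssim\langle X\rangle^{-1}$ and $|M'|\lesssim\langle X\rangle^{-2}$. The quantity $\operatorname{Re}\langle Mf,\gamma b\rangle$ is $O(U_0^2)$. We differentiate it using $Lf=\mathcal Sf-Z\partial_xf-f/2t$. Apart from errors $O(\kappa U^2)$, there are four kinds of terms.

1. *The term $-Z\partial_xf$.* Since $MZ=T^{-1/2}F(1-\mathcal R^*\mathcal R)$, (4.26) and (a) show that it gives $-\kappa_1\operatorname{Re}\langle iF\Xi f,\gamma b\rangle+O(\kappa_1\mathcal N^2)$.

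2. *The couplings in (4.25).* They give multiples of $\kappa_1\operatorname{Im}\langle\bar\gamma M\Xi\alpha_+b,b\rangle$ and $\kappa_1\operatorname{Im}\langle M\gamma\Xi\bar\beta f,f\rangle$. The operators $M$ and $\Xi$ are self-adjoint, and $\bar\gamma\alpha_+$ and $\gamma\bar\beta$ are real. By (b), both terms are $O(\kappa_1\mathcal N^2)$.

3. *The commutator $[L,M]$.* We have $z\gamma/\zeta\in\mathcal P$. Also $\|\mathcal Rzf\|\lesssim\zeta\mathcal N$, by $z=Z-D$ and (4.26). So (2.6) and (a) bound this term by $C\kappa_1\mathcal N^2$.

4. *The term $L\gamma=\dot\gamma-z\gamma_x$.* By Step 0 and (4.26), $\|(L\gamma)b\|\lesssim\kappa\lambda^{1/4}U\le\kappa_1\mathcal N$. Since $\|Mf\|\lesssim\mathcal N$, this term is $O(\kappa_1\mathcal N^2)$.

Integration in time proves (4.28).

**Step 4: the ghost weight.** Let $G=\arctan X$. By (2.6),
$$\langle[L,G]b,b\rangle=-t^{-1}T^{1/2}\operatorname{Re}\langle\mathcal Rzb,\mathcal Rb\rangle .$$
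Put $\tilde z=z_0+\theta\cdot(z-z_0)$. This function has the sign of $z_0$, and $|\tilde z|\ge\zeta/2$. By (P1) and (P3), $(z-\tilde z)b=O(T^{-1/2}U)$. Also $[\mathcal R,\tilde z]=O(T^{-1/2})$. Thus
$$\operatorname{sgn}(z_0)\langle[L,G]b,b\rangle\le-\tfrac14\kappa_1\|\mathcal Rb\|^2+C\kappa U^2 .$$
The same holds for $\langle[\mathcal S,G]f,f\rangle$, because $[\mathcal S-L,G]=t^{-1}X(1+X^2)^{-1}=O(\kappa)$.

Now differentiate $\langle Gf,f\rangle+\langle Gb,b\rangle=O(U_0^2)$, recalling that $\mathcal S-L$ is skew-adjoint. By (b), the couplings in (4.25) produce terms of the form (4.28), up to $O(\delta\kappa_1\mathcal N^2)$. In these terms $\gamma$ is replaced by $\alpha_+$ or $\beta$, so they carry a factor $\delta$. Therefore
$$\int_T^{T'}\kappa_1\mathcal N^2dt\lesssim\mathcal B+\delta\int_T^{T'}\kappa_1\mathcal N^2dt .$$
For small $\delta$ we get $\int\kappa_1\mathcal N^2\lesssim\mathcal B$. Then (4.27) and (4.28) give (4.24). ∎

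**Summation.** Take a partition of unity $1=\phi_++\phi_-+\sum_j\phi_j$ in $v$, as follows. The cutoffs $\phi_\pm$ vary on the scale $T^{-1/2}$, equal $1$ for $|z_\pm|\le4T^{-1/2}$, and vanish for $|z_\pm|\ge5T^{-1/2}$. Each $\phi_j$ is admissible and supported in $|v-v_j|\le d_j/10$, where $Td_j^2\ge16$. The intervals $I_j$ have bounded overlap.

By (4.17) and $s_\pm^{-1}\lesssim T^{1/8}$,
$$\sum_j\frac{d_j}{\zeta_j}U_{0,j}^2\lesssim E,\qquad\sum_jU_j^2\lesssim\delta^2T^{2/3}+\mathcal G .$$
Apply Proposition 4.1 with $m=\phi_j/z_+$ and $m=\phi_j\omega_+$, and then to the reflected solution. The terms of $\Phi_0$ are either at least quadratic or contain $\tilde V_\pm$, so the proof of (4.17) gives $\|\Phi_0\psi\|_{\{\chi=1\}}\le o(1)\delta t^{-2/3}$. Altogether, the $\phi_j$ contribute to the time integral of the last two terms of (4.19) at most
$$o(1)\Big(\delta^2T^{2/3}+\int_T^{T'}\frac{\mathcal G}t\,dt\Big).\tag{4.29}$$

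### 4.6 The coupling terms near the fronts

We show that the contributions of $\phi_\pm$ are also bounded by (4.29).

In $\Omega_+$, write $\Phi=\Phi_++z_-^{-1}\partial_xB_-+\Phi_1$. By (3.4), (4.5), (4.7) and (4.18), $\|\Phi_1\|_{\Omega_+}\le o(1)t^{1/4}$. By (4.6), the contribution of $\Phi_1$ is then $o(1)\delta^2T^{2/3}$. Up to reflection, two groups of terms remain.

**Terms containing $B_+$.** These are $\iint mB_+\,\partial_x\operatorname{Re}p$, where $m$ is $\phi_+\omega_+$, $\phi_-\omega_+$ or $\phi_-/z_+$. In the last case we have integrated by parts in $x$. The resulting error $\int m_xB_+\operatorname{Re}p\,dx$ is $O(\delta^3T^{-3/4})$.

By (3.5) and (3.3),
$$\partial_x\operatorname{Re}p=-LJ+r,\qquad L(B_+-J)=e_+-r,$$
where $r=z\operatorname{Im}p+2\operatorname{Re}(\bar\psi_xa)-t^{-1}Rg_v$. With $\Theta_0=B_+J-\frac12J^2$, this gives
$$mB_+\,\partial_x\operatorname{Re}p=-L(m\Theta_0)+(Lm)\Theta_0+mJ(e_+-r)+mB_+r .$$
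We use (4.6), (4.17) and the following bounds, which hold up to constants.

| Region | $\lvert m\rvert$ | $\lvert Lm\rvert$ | $\lVert r\rVert$ | $\lVert B_+\rVert$ |
|---|---|---|---|---|
| $\Omega_+$ | $T^{1/4}$ | $T^{-3/4}$ | $\delta^2T^{-1}$ | $\delta T^{5/24}$ |
| $\Omega_-$ | $1$ | $T^{-1/2}$ | $\delta^2T^{-7/12}$ | $\min(\delta T^{1/3},T^{-1/8}\mathcal G^{1/2})$ |

They give $\int|m\Theta_0|\,dx\lesssim\delta^3T^{3/8}$. The spatial integrals of the other three terms are $O(\delta^3T^{-1/3}+\delta\mathcal G/T)$. So this group is bounded by (4.29).

**The term $\iint\phi_+\Phi_+\operatorname{Re}p$.** Work in the coordinates $(t,y)$, on $|y|\le20\sqrt T$. The cutoff $\phi_+$ is supported in $|y|\le10\sqrt T$. By (4.9) and (4.6), we may replace $\Phi_+$ by $t\tilde n$, where
$$\tilde n=\tilde V_++(2+y\partial_y)q,\qquad q=n_+(T)-V_+ .$$
The error is $O(\delta^4T^{1/3})$. By (4.11), $|\int\tilde n\varphi|\lesssim\|\varphi\|_Y$, and the part containing $q$ gains a factor $\delta$.

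From (3.1),
$$\operatorname{Re}p=-t^2\operatorname{Im}(\bar\psi\,\partial_t\psi)-zJ-gR .$$
By (4.5) and $J_x=-\operatorname{Im}p$, we have $\|\phi_+(yJ+tgR)\|_Y\lesssim\delta^2T^{-3/8}$. So the last two terms contribute $O(\delta^2T^{5/8})$, which is acceptable.

Set $\Psi_1=(t/T)^3\phi_+\psi$ and $\Psi_2=\psi$ for $t\in[T,T']$. Extend both continuously, as constants in $t$ outside this interval. Let $\mu_0=\delta T^{-5/3}$. Since $T^4\mu_0^2=\delta^2T^{2/3}$, it remains to prove
$$\Big|\iint\tilde n\,\bar\Psi_1\,\partial_t\Psi_2\,dy\,dt\Big|\le o(1)\,T\mu_0^2.\tag{4.30}$$
By (3.1), (4.6), (4.9) and (4.12),
$$T^{-1}\|\Psi_j\|+\|\partial_t\Psi_j\|+\|(H_++q)\Psi_j\|\lesssim\mu_0.\tag{4.31}$$

Write $\Delta_\ell\Psi(t)=\Psi(t+\ell)-\Psi(t)$, and define
$$\mathcal I(\ell)=\frac1\ell\int_{\mathbb R}\int\tilde n\,\bar\Psi_1\,\Delta_\ell\Psi_2\,dy\,dt .$$
As $\ell\to0$, this tends to the integral in (4.30). A change of variables gives
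$$\mathcal I(\ell)-\mathcal I(2\ell)=\frac1{2\ell}\int_{\mathbb R}\int\tilde n\,\overline{\Delta_\ell\Psi_1(t)}\,\Delta_\ell\Psi_2(t+\ell)\,dy\,dt.\tag{4.32}$$
Apply Lemma 2.2 with $r=\sqrt\ell$, using (4.31). For $\ell=2^{-j}T$, $j\geq 1$, we obtain
$$|\mathcal I(T)|\lesssim T^{23/24}\mu_0^2,\qquad|\mathcal I(\ell)-\mathcal I(2\ell)|\lesssim T\mu_0^2\min(\ell^{-1/24},\ell^{1/4}).$$
The part of (4.32) containing $q$ therefore sums to $O(\delta T\mu_0^2)$. For any $\ell_1\ge1$, the scales outside $[\ell_1^{-1},\ell_1]$ sum to $O(\ell_1^{-1/24}T\mu_0^2)$.

Only the part containing $\tilde V_+$ is left, at $O(1+\log\ell_1)$ scales. By the Cauchy–Schwarz inequality, it suffices to show the following for fixed $\ell_1$ and $\ell\in[\ell_1^{-1},\ell_1]$:
$$\int\|\langle y\rangle^{-1}f\|^2dt\le o(1)\,T\mu_0^2,\qquad f=\theta_2(y/\sqrt T)\,\Delta_\ell\Psi_2.\tag{4.33}$$
Here $\theta_2$ is a cutoff that equals $1$ on $[-10,10]$ and is supported in $(-20,20)$.

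In the proof of (4.33), constants may depend on $\ell_1$. By (4.31), $\|f\|_{H^2}\lesssim\mu_0$. The function $\psi$ satisfies
$$(i\partial_t-H_+)\psi=q\psi+(n-n_+(T))\psi-i\big(z\partial_y+\tfrac1{2t}\big)\psi .$$
Take increments and use (4.6), (4.9), (4.11) and (4.12). For $T\le t\le T'-\ell$, this gives
$$\|(i\partial_t-H_+)f\|\lesssim(\delta+T^{-1/3})\mu_0 .$$
Given $\eta>0$, choose $S$ as in (2.4). Apply Duhamel's formula on consecutive intervals of length $S$. The remaining times have measure $O(S+1)$, so
$$\int\|\langle y\rangle^{-1}f\|^2dt\lesssim\mu_0^2\big(\eta T+S^2(\delta+T^{-1/3})^2T+S+1\big).$$
This proves (4.33), and hence (4.30). The parameters are chosen in the order $\ell_1$, $\eta$, $T_0$, $\varepsilon_0$.

### 4.7 Conclusion of the bootstrap argument

Integrate (4.19) over $[T,T']$. The term with $\mathcal G$ in (4.29) is absorbed on the left. By (4.1),
$$E(T')\le E(T)+\tfrac34\delta^2\big(T'^{2/3}-T^{2/3}\big)+o(1)\delta^2T^{2/3}.$$
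Summing over dyadic intervals gives
$$E(t)\le\big(\tfrac1{100}+\tfrac34+o(1)\big)\delta^2t^{2/3}\le\tfrac9{10}\delta^2t^{2/3}.$$
This improves (4.1). We improved (4.3) in Section 4.2 and (4.2) in Section 4.3. By continuity, all three hold for every $t\ge T_0$. The pointwise bounds of Theorem 3.2 follow from (4.2), (4.5) and (4.7). ∎

## 5. Return to the Zakharov system

We now prove Theorem 1.1. The interval $[1,T_0]$ is covered by (2.2), so let $t\ge T_0$. Part (i) is contained in Theorem 3.2.

### 5.1 Asymptotics of the Schrödinger component

Let $\Theta(t,v)=\int_{T_0}^tg(\tau,v)\,d\tau/\tau$. For $t\le t'\le2t$, consider
$$w(t')-e^{-i(\Theta(t')-\Theta(t))}w(t).$$
By (3.1), it is $O(\delta t^{-2/3})$ in $L^2(dv)$. By Theorem 3.2 and (4.7), its derivative in $v$ is $O(\delta t^{1/4})$. By (2.1), it is therefore $O(\delta t^{-13/36})$ uniformly.

So $e^{i\Theta}w$ converges to some $\tilde W$, at rate $\delta t^{-2/3}$ in $L^2$ and $\delta t^{-13/36}$ in $L^\infty$. Moreover $|\tilde W|\lesssim\delta d^{5/6}$, and mass conservation gives $\|\tilde W\|_{L^2}=\|u_0\|_{L^2}$.

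Put $\Gamma=|\tilde W|^2/(v^2-1)$. Where $\chi=1$,
$$|g-\Gamma|\lesssim\delta^2d^{-1/6}t^{-13/36}\le\delta^2t^{-5/18}.$$
Elsewhere, both $g$ and $\Gamma$ are $O(\delta^2t^{-1/3})$. Hence $\Theta-\Gamma\log t$ converges uniformly to some $\Theta_\infty$, at rate $\delta^2t^{-5/18}$. Part (ii) follows with $W=e^{-i\Theta_\infty}\tilde W$.

### 5.2 Asymptotics of the wave component

Since $\|\rho_x\|\lesssim\delta^2t^{-13/12}$, the function $n_+(t,y)$ has a limit $N_+$ in $L^2$.

For $|y|\le\sqrt t$, part (iii) follows from (4.9) and $|W|\lesssim\delta d^{5/6}$. For $|y|\ge\sqrt t$, integrate (3.6) at fixed $y$. Along this line $R\to0$, so
$$n_+-N_+-\frac R{2y}=\int_t^\infty\frac{\operatorname{Im}p(\tau,y)}{\tau y}\,d\tau .$$
Here $|p|\lesssim\delta\tau^{-4/3}|y|^{5/6}|a|$. So the right side is $O(\delta^2t^{-13/12})$ in $L^2(|y|\ge\sqrt t)$. By (4.4), replacing $R$ by $|W|^2$ produces an error of the same size. This proves (iii).

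Finally, let $t\to\infty$ in (4.10). With $\tau=r^2/100$,
$$\|y^2(N_+-V_+)-h_+(\tau,1\pm0)\|_{\pm[r/2,2r]}\lesssim\delta r^{5/12}.$$
By (4.8) and integration by parts,
$$h_+(\tau,1+0)=\tfrac12\int_1^\infty g^2dv+O(\tau^{-2/3}),\qquad h_+(\tau,1-0)=-\tfrac12\int_{-\infty}^1g^2dv+O(\tau^{-2/3}).$$
By (4.7) and dominated convergence, these tend to $c_+$ and $c_-$. Since $5/12<1/2$ and $V_+$ is Schwartz, part (iv) follows. ∎
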